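\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Work Extraction from the Frequency-Modulated Quantum Rabi Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much work can be drawn from the quantum Rabi model when only the atomic frequency is modulated. Protocols based on the anti-dynamical Casimir effect remove two excitations, so their output stays below $3\hbar\omega$ however hot the field is. We prove that, for every coupling strength and every initial state of finite energy, an arbitrarily weak modulation approaches the full ergotropy of each parity sector. For a ground-state atom and a hot thermal field this is half of the field energy. We then solve the finite-time problem in the limit of large mean photon number $\bar n$. With unrestricted modulation, the largest fraction of the field energy extractable in a time $T$ is $\frac12(1-e^{-2s^2})+\sqrt\pi\,s\,e^{2s^2}\operatorname{erfc}(2s)$, where $s=2gT/\pi\sqrt{\bar n}$. For small modulation amplitude and weak coupling we find the shortest extraction time up to a constant factor.
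\end{abstract}
\maketitle

\section{Introduction}

Changing the parameters of a cavity in time can create photons, a phenomenon known as the dynamical Casimir effect (DCE) \cite{review}. One two-level atom with a modulated transition frequency is enough to produce it, through the counter-rotating terms of the Rabi Hamiltonian \cite{jpcs}. The same terms can destroy excitations. In the anti-dynamical Casimir effect (ADCE) \cite{igor}, a suitable tone converts $\ket{g,n}$ into $\ket{e,n-3}$.

Dodonov, Valente and Werlang showed that the energy lost in the ADCE is delivered to the drive as work \cite{source}. They obtained about $2\hbar\omega$ from a three-photon state and a few tenths of $\hbar\omega$ from a thermal field. Later studies accelerated the effect with qutrits \cite{qutrit} and examined its power in a heat engine \cite{boost}. Optimal control has also been applied to the opposite task of generating photons \cite{hoeb}. These extraction schemes rely on selected resonances, which leaves a basic question open: \emph{what is the largest work that any modulation can extract, and how long does it take?}

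General theory gives partial answers. If all unitary operations are available, the maximum is the ergotropy \cite{ergo}. If all operations respecting a symmetry are available, it is computed sector by sector \cite{symm}. These results assume that the operations can be generated. Approximate controllability of the Rabi model is known for almost every coupling when the field is driven directly \cite{bmps}, which is a different control and breaks the parity symmetry. Finite-time extraction has been solved for finite-dimensional systems whose drift preserves a Lie algebra of controls \cite{sugimoto}, and the Rabi model meets neither condition. For a hot oscillator, the closest result we know is that of de Neeve \emph{et al.}\ \cite{neeve}. They noted that removing one bit of entropy would halve the energy, and their protocol reaches a factor $0.632$ with two qubit resets.

In this paper we find the exact optimum at unlimited time for all parameters and states. For a hot field we find the exact optimum at every duration, by proving a speed limit and constructing a protocol that saturates it. This protocol approaches the factor $1/2$ with one qubit and no reset. All results are analytical.

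Section \ref{II} defines the model and the optimization problem. Section \ref{IIIA} treats weak modulations of unlimited duration, and Sec.~\ref{IIIB} compares the outcome with the ADCE. The finite-time optimum is given in Sec.~\ref{IIIC} and carried over to weak modulations in Sec.~\ref{IIID}. Section \ref{IV} concludes, and the Appendix contains the proofs.

\section{Model}\label{II}

\subsection{Atom-Field Interaction}

With $\hbar=1$ and $\hat n=a^\dagger a$, the Rabi Hamiltonian is
\begin{equation}
H[\Omega]=\omega\hat n+\frac{\Omega}{2}\sigma_z+g(a+a^\dagger)\sigma_x ,
\end{equation}
where $\sigma_z=\ket e\bra e-\ket g\bra g$, $\sigma_x=\sigma_++\sigma_-$ and $\sigma_+=\sigma_-^\dagger=\ket e\bra g$. A \emph{protocol} of duration $T$ is a bounded, piecewise continuous real function $\Omega(t)$ that equals $\Omega_0$ outside $[0,T]$. We write $H_0=H[\Omega_0]$ and assume only $\omega,\Omega_0,g>0$.

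Every protocol conserves the parity $-\sigma_z(-1)^{\hat n}=(-1)^\nu$, with $\nu=0,1$. Sector $\nu$ has the basis $\ket k_\nu$, $k\ge0$, where $\ket k_\nu=\ket{g,k}$ if $k-\nu$ is even and $\ket k_\nu=\ket{e,k}$ otherwise \cite{casanova}. In this basis $H[\Omega]$ is tridiagonal with nonzero off-diagonal entries. Its eigenvalues $E_{\nu,0}<E_{\nu,1}<\cdots$ in each sector are therefore simple, and we denote the dressed states by $\ket{R_{\nu,k}}$. At $\Omega=0$ each sector is a displaced oscillator, so the min-max principle gives
\begin{equation}\label{weyl}
\left|E_{\nu,k}(\Omega)-k\omega+g^2/\omega\right|\le|\Omega|/2 .
\end{equation}

We also use the quadratures $\hat x_\phi=(ae^{-i\phi}+a^\dagger e^{i\phi})/2$ and the phase $\Phi(t)=\int_0^t\Omega\,dt'$. In the interaction picture the Hamiltonian is exactly
\begin{equation}\label{HI}
H_I=2g\,\hat x_{\omega t}\,\sigma_\Phi,\qquad \sigma_\Phi=e^{i\Phi}\sigma_++e^{-i\Phi}\sigma_- .
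\end{equation}

\subsection{Quantum Thermodynamics}

The system is isolated during the protocol. As in Ref.~\cite{source}, the work done on it is
\begin{equation}
W=\frac12\int\langle\sigma_z\rangle\,d\Omega(t)=\Tr\left[H_0(U\rho U^\dagger-\rho)\right],
\end{equation}
where $\rho$ is the initial state and $U$ is the propagator. The last expression serves as the definition for a general protocol. We study the optimal extracted work
\begin{equation}
\mathcal W(\rho;\epsilon,T)=\sup(-W),
\end{equation}
taken over protocols of duration at most $T$ with $|\Omega(t)-\Omega_0|\le\epsilon$. An argument $\infty$ means that the corresponding restriction is dropped.

Let $\varrho_{\nu,0}\ge\varrho_{\nu,1}\ge\cdots$ be the eigenvalues of the unnormalized diagonal block of $\rho$ in sector $\nu$. The ergotropy compatible with parity \cite{ergo,symm} is
\begin{equation}\label{ergo}
\mathcal E(\rho)=\Tr(\rho H_0)-\sum_{\nu,k}\varrho_{\nu,k}E_{\nu,k}(\Omega_0).
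\end{equation}
Our main example is the state used in Refs.~\cite{source,boost}, a ground-state atom in a thermal field:
\begin{equation}
\rho_{\bar n}=\sum_np_n\ket{g,n}\bra{g,n},\qquad p_n=(1-q)q^n ,
\end{equation}
with $q=\bar n/(\bar n+1)$. It can yield work because the atom is colder than the field.

\section{Results and Discussions}\label{III}

\subsection{Weak modulations of unlimited duration}\label{IIIA}

Parity conservation turns out to be the only restriction that frequency modulation imposes on the extractable work.

\begin{theorem}\label{t1}
For all $\omega,\Omega_0,g>0$, every $\epsilon>0$ and every state $\rho$ of finite mean energy,
\begin{equation}
\mathcal W(\rho;\epsilon,\infty)=\mathcal E(\rho).
\end{equation}
The supremum is approached by finite sequences of single-tone pulses on top of an arbitrarily small static shift of $\Omega_0$.
\end{theorem}

No parameter values are excluded, so the theorem covers exact resonance and deep strong coupling. The static shift ensures that each pair of consecutive dressed states in a sector has its own transition frequency and a nonzero matrix element of $\sigma_z$. Resonant pulses then sort the populations of both sectors.

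For example, $\mathcal E(\ket{g,n}\bra{g,n})\ge n\omega-\Omega_0$, while the ADCE yields about $3\omega-\Omega_0$ for every $n\ge3$. The ADCE is thus essentially optimal for the state $\ket{g,3}$ and the parameters of Ref.~\cite{source}, but it recovers only a fraction of order $1/n$ of the available work at large $n$.

\subsection{Thermal field}\label{IIIB}

For $\rho_{\bar n}$ we have $\varrho_{\nu,k}=p_{2k+\nu}$. The optimal process sends the population of $\ket{g,n}$ to level $\lfloor n/2\rfloor$ of its sector, and at any coupling
\begin{equation}\label{thermal}
\frac{\omega q}{1-q^2}-\frac{\Omega_0q}{1+q^2}\le\mathcal W(\rho_{\bar n};\epsilon,\infty)\le\frac{\omega q}{1-q^2}+\frac{g^2}{\omega}.
\end{equation}
The upper bound follows from Eq.~(\ref{weyl}) and $\sum_np_n\lfloor n/2\rfloor=q^2/(1-q^2)$. For the lower bound, the sum in Eq.~(\ref{ergo}) is the least energy of any state with the given block spectra (Appendix \ref{a3}). One such state has weights $p_{2k+\nu}$ on the bare states $\ket k_\nu$. Its atom is excited when $2k+\nu\equiv1,2\pmod4$, which has probability $q/(1+q^2)$.

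The ADCE transitions couple disjoint pairs of levels. Neglecting dispersive shifts, even driving all of them gives at most $(3\omega-\Omega_0)q^3$. For the values $\bar n=1.5$ and $\Omega_0=0.6\omega$ of Ref.~\cite{source}, the formulas give:
\begin{center}
\begin{tabular}{lc}
\hline
Protocol & $-W/\omega$\\
\hline
One ADCE tone, $2.4\,p_3$ & $0.21$\\
Two ADCE tones, $2.4\,(p_3+p_4)$ & $0.33$\\
All ADCE tones, $2.4\,q^3$ & $0.52$\\
Optimum, Eq.~(\ref{thermal}) & $\ge0.67$\\
\hline
\end{tabular}
\end{center}
The advantage grows without bound with temperature, since the optimum is $\omega\bar n/2+O(1)$. It relies on the counter-rotating terms. Without them the number of excitations is conserved and the work is $O(\sqrt{\bar n})$.

\subsection{Optimal work in finite time}\label{IIIC}

Theorem \ref{t1} does not say how long the extraction takes. For a hot field the dependence on time can be found in closed form. Write $y_+=\max(y,0)$ and define
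\begin{align}
F(r,s)&=2r^2-(r-s)_+^2,\label{F}\\
w(s)&=1-\int_0^\infty2r\,e^{-F(r,s)}\,dr\nonumber\\
&=\frac{1-e^{-2s^2}}{2}+\sqrt\pi\,s\,e^{2s^2}\operatorname{erfc}(2s).\label{w}
\end{align}

\begin{theorem}\label{t2}
Fix $\omega,\Omega_0,g,s>0$ and let $T=\pi s\sqrt{\bar n}/2g$. Then
\begin{equation}
\lim_{\bar n\to\infty}\frac{\mathcal W(\rho_{\bar n};\infty,T)}{\omega\bar n}=w(s).
\end{equation}
\end{theorem}

The function $w$ increases strictly from $0$ to $1/2$, with $w(1/4)\approx0.300$, $w(1/2)\approx0.427$ and $w(1)\approx0.494$. A time $\pi\sqrt{\bar n}/2g$ therefore suffices for more than $98\%$ of the available work. At small $s$ we have $w\simeq\sqrt\pi\,s$, which corresponds to the power $2g\omega\sqrt{\bar n/\pi}$.

The formula has a simple interpretation. Measure the field amplitude $\sqrt n$ in units of $\sqrt{\bar n}$. No modulation changes it by more than $s$ in the time $T$. There are $2r^2\bar n$ atom-field states of amplitude below $r$. The initially empty states $\ket{e,n}$ of amplitude below $r-s$ cannot leave this region, and they take up $(r-s)_+^2\bar n$ of its dimensions. Only $F(r,s)\bar n$ dimensions remain for populated states.

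The best conceivable outcome fills them in order of decreasing population. It maps an initial amplitude $R$ to the solution of $F(r,s)=R^2$, namely
\begin{equation}\label{map}
r_s(R)=\begin{cases}R/\sqrt2,&R\le\sqrt2\,s,\\ \sqrt{R^2+2s^2}-s,&R\ge\sqrt2\,s.\end{cases}
\end{equation}
The harder half of the proof shows that one protocol realizes this map for all $R$ at once, without any measurement of the random amplitude or phase of the field. It uses brief composite pulses to flip the atom conditionally on the position in phase space. Between flips, the coupling carries empty states outward and populated states inward.

Theorem \ref{t2} is also an optimal cooling law. At $s=1/2$ a single ground-state qubit reduces $\bar n$ by the factor $0.573$, already below the two-reset value $0.632$ of Ref.~\cite{neeve}. The scheme of that reference is, however, far simpler and has been demonstrated experimentally.

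\subsection{Finite time and weak modulation}\label{IIID}

The speed limit in Theorem \ref{t2} holds for all protocols, but the protocol that saturates it uses strong, short pulses. At weak coupling it can be slowed down and run with two weak tones, near $|\omega-\Omega_0|$ and $\omega+\Omega_0$, whose phases vary slowly.

\begin{theorem}\label{t3}
(a) For all parameter values,
\begin{equation}\label{power}
\mathcal W(\rho_{\bar n};\epsilon,T)\le2\epsilon gT\left(\sqrt{\bar n}+2g/\omega\right).
\end{equation}
(b) Fix $s>0$ and $0<b<1$ with $2b\max(\omega,\Omega_0)<\epsilon$. Let $\lambda=gJ_0(b)J_1(b)$, where $J_k$ are Bessel functions, and $T=\pi s\sqrt{\bar n}/2\lambda$. Then
\begin{equation}
\liminf_{\bar n\to\infty}\ \liminf_{g\to0}\ \frac{\mathcal W(\rho_{\bar n};\epsilon,T)}{\omega\bar n}\ge w(s).
\end{equation}
\end{theorem}

For $\Omega_0\le\omega$ and $\epsilon\ll\omega$ one can take $\lambda\simeq g\epsilon/4\omega$. In the limits of part (b), the shortest time $T_f$ needed to extract a fraction $f<1/2$ of the field energy then obeys
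\begin{equation}
\frac f2\ \le\ \frac{\epsilon g\,T_f}{\omega\sqrt{\bar n}}\ \le\ 2\pi\,w^{-1}(f)\left[1+O(\epsilon^2/\omega^2)\right].
\end{equation}
This fixes its scaling with $\epsilon$, $g$ and $\bar n$. The rate $\lambda$ is of first order in $g$, whereas the ADCE rate is of third order \cite{source}.

\section{Conclusions}\label{IV}

Modulating the atomic frequency alone gives access to all the work that unitarity and parity allow in the Rabi model. For a hot field and a cold atom, the bounded output of the ADCE is replaced by half of the field energy, and Eq.~(\ref{w}) gives the exact trade-off between work and time.

These statements concern the lossless, single-mode, two-level model. Theorem \ref{t2} is asymptotic, and we have not estimated how large $\bar n$ must be for a given accuracy. Its protocol proves that the bound is attainable and is not an experimental proposal. Theorem \ref{t3}(b) takes $g\to0$ first and leaves a constant factor undetermined. The sharp finite-time optimum at fixed $g$ and $\epsilon$ remains open, as does the effect of dissipation.

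\appendix
\section{Analytical approach}

\subsection{Preliminaries}\label{a1}

Since $|\langle(a+a^\dagger)\sigma_{x,y}\rangle|\le2\sqrt{\langle\hat n\rangle}$, we have
\begin{equation}\label{En}
\left|\langle H_0\rangle-\omega\langle\hat n\rangle\right|\le\Omega_0/2+2g\sqrt{\langle\hat n\rangle}.
\end{equation}
For Theorems \ref{t2} and \ref{t3}(b) it therefore suffices to find the final $\langle\hat n\rangle$ to leading order.

Equation (\ref{HI}) has the form $[c_1(t)a+c_2(t)a^\dagger]\sigma_++\mathrm{h.c.}$ with bounded $c_{1,2}$. On a fixed time interval, the $k$th Dyson term applied to an $n$-photon state contains at most $n+k$ photons. For every $z>1$ its norm is at most
\[
\frac{C^k}{k!}\sqrt{\frac{(n+k)!}{n!}}\le\frac{z^nC_z^k}{\sqrt{k!}},
\]
because $\binom{n+k}{k}z^{-2n}(1-z^{-2})^k\le1$. This has two consequences.

(D1) Number and coherent states evolve into states whose photon distributions decay faster than any exponential. This justifies differentiating the expectation values below.

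(D2) If uniformly bounded coefficients $c_{1,2}$ converge in the sense that their time integrals converge uniformly, then the final $\langle\hat n\rangle$ for the initial state $\rho_{\bar n}$ converges. Indeed, each iterated integral converges by induction. The sums over $k$ and $n$ are dominated once $z^2q<1$.

\subsection{Nonresonance of the dressed states}

\begin{lemma}\label{l1}
Fix $\omega,g>0$. For all real $\Omega$ outside a countable set, and all $\nu,k$:

(i) $\bra{R_{\nu,k+1}}\sigma_z\ket{R_{\nu,k}}\ne0$;

(ii) $E_{\nu,k+1}-E_{\nu,k}=E_{\nu',l}-E_{\nu',m}$ only if $(\nu',l,m)=(\nu,k+1,k)$.
\end{lemma}

\begin{proof}
The eigenvalues are simple and $\sigma_z$ is bounded, so eigenvalues and eigenvectors are real analytic in $\Omega\in\mathbb R$ \cite{kato}. There are countably many conditions, and it suffices to show that none fails identically. If $l-m\ne1$, the two sides of (ii) differ at $\Omega=0$. For the other conditions we let $\Omega\to+\infty$.

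Put $X=a+a^\dagger$, $P_e=\ket e\bra e$, $P_g=1-P_e$ and $H'=H+\Omega/2=\omega\hat n+\Omega P_e+gX\sigma_x$. The Cauchy-Schwarz inequality and $X^2\le4\hat n+2$ give
\[
H'\ge\left[\omega\hat n-\frac{2g^2}{\Omega}(4\hat n+2)\right]P_g+\frac\Omega2P_e .
\]
Together with the trial states $\ket{g,\nu},\dots,\ket{g,2k+\nu}$, the min-max principle shows that $E_{\nu,k}+\Omega/2\to n\omega$, where $n=2k+\nu$.

Consider the Rayleigh-Schr\"odinger series $\sum g^j\psi_j$ and $\sum g^j\varepsilon_j$ starting from $\psi_0=\ket{g,n}$. Each $\psi_j$ involves finitely many bare states, with the atom excited for odd $j$. Each odd order thus brings a denominator of order $\Omega$. By induction, $\psi_j=O(\Omega^{-\lceil j/2\rceil})$, $\varepsilon_{2j}=O(\Omega^{-j})$ and $\varepsilon_{2j+1}=0$. Truncation after $j=7$ leaves a residual $O(\Omega^{-4})$ in the eigenvalue equation. The limiting eigenvalues are separated by $2\omega$, so the spectral theorem shows that the truncated series approximate the true eigenvalue and eigenvector to this order.

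With $A=\Omega-\omega$ and $B=\Omega+\omega$,
\begin{align*}
\varepsilon_2&=-\frac nA-\frac{n+1}B,\\
\varepsilon_4&=\frac{n(n-1)}{2\omega A^2}-\frac{(n+1)(n+2)}{2\omega B^2}
-\varepsilon_2\left(\frac n{A^2}+\frac{n+1}{B^2}\right).
\end{align*}
The coefficient of $n^2$ in $\varepsilon_4$ is $6\Omega^{-3}+O(\Omega^{-5})$. To leading order $\psi_{2j+1}=-X\sigma_x\psi_{2j}/\Omega$, and the recursion becomes that of the oscillator $\omega\hat n-g^2X^2/\Omega$, whose levels are equally spaced. Hence $\varepsilon_6$ is affine in $n$ up to $O(\Omega^{-4})$. It follows that
\[
E_{\nu,k+1}-E_{\nu,k}=c(\Omega)+24g^4n\,\Omega^{-3}+O(\Omega^{-4}),
\]
with $c$ independent of $\nu$ and $k$. Distinct pairs $(\nu,k)$ have distinct $n$, which proves (ii).

Finally, $P_e\ket{R_{\nu,k}}=-gX\ket{e,n}/\Omega+O(\Omega^{-2})$ and $\sigma_z=2P_e-1$. Up to a sign, the matrix element in (i) is $2g^2\sqrt{(n+1)(n+2)}\,\Omega^{-2}+O(\Omega^{-3})$.
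\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{a3}

Shift the zero of energy so that all eigenvalues are positive.

\emph{Upper bound.} Every protocol preserves the spectra of the two parity blocks. For any state with these spectra, the total population of the lowest $d$ levels of sector $\nu$ is at most $\sum_{k<d}\varrho_{\nu,k}$, by Ky Fan's inequality. Summation by parts shows that the energy is at least $\sum\varrho_{\nu,k}E_{\nu,k}$. Thus $\mathcal W\le\mathcal E$.

\emph{Resonant pulses.} For the converse we combine Lemma \ref{l1} with known control methods: nonresonant chains and analytic perturbation \cite{bccs,bmps}, periodic driving \cite{chambrion}, and energy bounds in terms of total variation \cite{bcc}. Choose $\Omega_*$ satisfying the lemma with $|\Omega_*-\Omega_0|<\epsilon$, and put $H_*=H[\Omega_*]$. Replacing $H_0$ by $H_*$ changes both $W$ and $\mathcal E$ by at most $|\Omega_*-\Omega_0|$. This is arbitrarily small, so we may work with $H_*$.

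Apply finitely many pulses
\[
\Omega(t)=\Omega_*+\delta\sin(\eta_jt+\phi_j),\qquad\tau_{j-1}<\delta t<\tau_j,
\]
where each $\eta_j$ is a gap $E_{\nu,k+1}-E_{\nu,k}$. In the interaction picture of $H_*$ and the slow time $\tau=\delta t$, the generator is $\frac12\sin(\eta_jt+\phi_j)e^{iH_*t}\sigma_ze^{-iH_*t}$, of norm at most $1/2$. As $\delta\to0$, its integral converges strongly, uniformly in $\tau$, to that of its resonant part. (On a dressed state this is dominated convergence of the components.) By induction every Dyson term converges strongly. The series is uniformly dominated, so the propagators converge strongly, $U_\delta\to U_0$.

By Lemma \ref{l1}, the resonant part couples only the selected pair, with nonzero strength and an adjustable phase. Such rotations of consecutive levels generate $SU(d)\times SU(d)$ on the lowest $d$ levels of the two sectors. Choose $U_0$ to diagonalize the two $d\times d$ compressions of $\rho$ in decreasing order. By interlacing, their eigenvalues are at most $\varrho_{\nu,k}$. The energy of $U_0\rho U_0^\dagger$ is therefore at most
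\[
\sum_{\nu,k}\varrho_{\nu,k}E_{\nu,k}+\sum_{\nu,\,k\ge d}E_{\nu,k}\bra{R_{\nu,k}}\rho\ket{R_{\nu,k}},
\]
and the second sum vanishes as $d\to\infty$.

\emph{Convergence of the work.} Since $H_*$ is unbounded, strong convergence alone is not enough. The operator
\[
B_\delta=U_\delta^\dagger H_*U_\delta-H_*=\frac12\int\sigma_z(t)\,d\Omega(t),
\]
with $\sigma_z(t)$ in the Heisenberg picture, is bounded by half the total variation of $\Omega$. That variation is at most $\sum_j\eta_j(\tau_j-\tau_{j-1})+O(\delta)$. For dressed states $\psi,\psi'$, the norm $\|H_*U_\delta\psi\|$ is thus bounded uniformly in $\delta$. Hence
\begin{multline*}
\langle U_\delta\psi'|H_*U_\delta\psi\rangle=\langle(U_\delta-U_0)\psi'|H_*U_\delta\psi\rangle\\+\langle H_*U_0\psi'|U_\delta\psi\rangle
\end{multline*}
tends to $\langle U_0\psi'|H_*U_0\psi\rangle$. The uniformly bounded $B_\delta$ converge weakly, so $W=\Tr(\rho B_\delta)$ converges to the work of $U_0$. \qed

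\subsection{Theorem \ref{t2}: the speed limit}

From now on $\mu=\sqrt{\bar n}$. Equation (\ref{HI}) gives $i[H_I,\hat x_\phi]=g\sin(\omega t-\phi)\sigma_\Phi$. This commutes with $\hat x_\phi$, and $\|\sigma_\Phi\|=1$, so
\[
\frac{d}{dt}\langle e^{2\hat x_\phi}\rangle\le2g\,|\sin(\omega t-\phi)|\,\langle e^{2\hat x_\phi}\rangle .
\]
For every protocol and every $\phi$, this expectation value grows by at most the factor $e^{2S}$, where
\[
S=2gT/\pi+2g/\omega=s\mu+2g/\omega .
\]
By normal ordering, the average of $e^{2\hat x_\phi}$ over $\phi$ is $e^{1/2}G(\hat n)$, with
\[
G(\hat n)=\sum_k\frac{a^{\dagger k}a^k}{k!^2},\qquad G(n)=\sum_k\binom nk\frac1{k!}.
\]
For a number state $\ket{n_0}$, or a coherent state of mean photon number $n_0$, we have $\langle G\rangle\le\sum_kn_0^k/k!^2\le e^{2\sqrt{n_0}}$. The function $G$ is increasing. Its term $k=\lfloor\sqrt n\rfloor$ and Stirling's formula give $G(n)\ge e^{2\sqrt n}/[C(n+1)]$, with an absolute constant $C$. For these initial field states and any atomic state, Markov's inequality gives, at the end of the protocol,
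\begin{equation}\label{cone}
\Pr(\hat n\ge N)\le C(N+1)\,e^{2(\sqrt{n_0}+S-\sqrt N)}.
\end{equation}

Fix $r,\delta>0$ and put $N=\lceil r^2\mu^2\rceil$, $N'=\lfloor(r-s-\delta)_+^2\mu^2\rfloor$. Let $P$ be the projector on $\hat n<N$, which has rank $2N$. By Eq.~(\ref{cone}), $\sum_{n<N'}\|PU\ket{e,n}\|^2\ge N'-1$ for large $\mu$, uniformly over protocols. The numbers $y_n=\|PU\ket{g,n}\|^2\in[0,1]$ therefore satisfy $\sum_ny_n\le2N-N'+1$. Because $p_n$ is decreasing, for the initial state $\rho_{\bar n}$ we get
\[
\Pr(\hat n\ge r^2\mu^2)=1-\sum_np_ny_n\ge q^{2N-N'+1}.
\]
The right side tends to $e^{-F(r,s+\delta)}$. Let $\delta\to0$ and apply Fatou's lemma to $\langle\hat n\rangle/\mu^2=\int_0^\infty2r\Pr(\hat n\ge r^2\mu^2)\,dr$. Every family of protocols thus satisfies
\begin{equation}\label{lower}
\liminf_{\mu\to\infty}\ \langle\hat n\rangle/\mu^2\ge1-w(s).
\end{equation}

\subsection{Theorem \ref{t2}: fast conditional rotations}

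By (D2) we may use step functions $\Phi$, and approximate them at the end, for each fixed $\mu$, by continuous piecewise linear ones. Up to a final atomic rotation, a step function amounts to evolution under $2g\hat x_{\omega t}\sigma_x$ interrupted by instantaneous kicks $e^{i\varphi\sigma_z}$.

Kicks $i\sigma_z$ multiply the coupling by any piecewise constant sign $\chi(t)$. Up to a global phase, the propagator is then exactly the conditional displacement
\begin{equation}\label{disp}
e^{\sigma_x(\beta a^\dagger-\beta^*a)},\qquad\beta=-ig\int\chi(t)e^{i\omega t}dt .
\end{equation}
Take a window of length $\Delta<1/\omega$ centered at $t_1$, with $\chi=+1$ on a central subinterval and $-1$ elsewhere. This produces any real multiple of $ie^{i\omega t_1}$ of modulus up to $(2g/\omega)\sin(\omega\Delta/2)$. Two consecutive windows produce any complex $\beta$ with $|\beta|\le(2g/\omega)\sin(\omega\Delta/2)\sin(\omega\Delta)$. Hence any $\beta=O(1/\mu)$ takes a time $O(\mu^{-1/2})$, whatever the starting instant.

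We combine these displacements by quantum signal processing \cite{lyc}, a technique applied to oscillator quadratures in Ref.~\cite{qspi}. Let $\ket\pm$ be the eigenstates of $\sigma_x$. Theorems 3 and 5 of Ref.~\cite{gslw} give the following. Suppose $\tilde P$ is a real even polynomial of degree at most $2d$, $\tilde Q$ is a real odd polynomial of degree at most $2d-1$, and $\tilde P(y)^2+(1-y^2)\tilde Q(y)^2\le1$ on $[-1,1]$. Then there are angles $\varphi_j$ for which
\begin{equation}\label{qsp}
M(\theta)=e^{i\varphi_0\sigma_z}\prod_{j=1}^{2d}e^{i\theta\sigma_x}e^{i\varphi_j\sigma_z}
\end{equation}
satisfies $\bra+M\ket+=\tilde P(\cos\theta)+i\sin\theta\,\tilde Q(\cos\theta)$. In particular, $\bra+M\ket+$ can be any $Z(\theta)=\sum_{|k|\le d}z_ke^{2ik\theta}$ with real $z_k$ and $|Z|\le1$.

Below, $\ket{\mu\xi}$ is the coherent state of amplitude $\mu\xi$, and $O(\mu^{-\infty})$ means $O(\mu^{-m})$ for every $m$.

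\begin{lemma}\label{l2}
Take a finite family of lines in $\mathbb C$ that contains the real axis and is symmetric under $\xi\to-\xi$. It cuts the upper half plane into chambers. Let $V(\xi)\in SU(2)$ be constant on each chamber, and let $\mathcal C$ be a compact subset of the union of the open chambers. Starting at any instant, a kick sequence of duration $O(\mu^{-1/4})$ performs
\[
\ket\psi\otimes\ket{\mu\xi}\mapsto V(\xi)\ket\psi\otimes\ket{\mu\xi}
\]
up to a global phase, with norm error $O(\mu^{-\infty})$, uniformly in $\xi\in\mathcal C$ and in the atomic state $\ket\psi$.
\end{lemma}

\begin{proof}
Let $x=\operatorname{Re}(e^{-i\phi}\xi)$, and let $x=\pm c$, with $c\ge0$, be lines of the family. Put $\varsigma(x)=\sgn x$ for $|x|>c$ and $\varsigma=0$ otherwise. We first treat $V=e^{i\vartheta\varsigma\sigma_x}$.

Choose $c_0>0$ with $c_0|\xi|<\pi/4$ on $\mathcal C$. There is a smooth, odd, $\pi$-periodic real function $f$ with $f(c_0x)=\vartheta\varsigma(x)$ on a neighborhood of $x(\mathcal C)$. The Fourier coefficients of $e^{if}$ are real and decay faster than any power. Truncating at $d=\lceil\mu^{1/4}\rceil$ and rescaling gives an admissible $Z$ with $\sup|Z-e^{if}|=O(\mu^{-\infty})$. Since both matrices lie in $SU(2)$,
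\[
\|M-e^{if\sigma_x}\|^2=2-2\operatorname{Re}(e^{-if}Z)=O(\mu^{-\infty}).
\]
Now substitute the operator $\theta=c_0\hat x_\phi/\mu$. Equation (\ref{qsp}) becomes a sequence of kicks and $2d$ displacements of size $O(1/\mu)$, with total duration $O(\mu^{-1/4})$. In the state $\ket{\mu\xi}$ the variable $\hat x_\phi/\mu$ is Gaussian, with mean $x$ and variance $1/4\mu^2$. Since $f$ is constant near $c_0x$, replacing $f(\theta)$ by $\vartheta\varsigma(x)$ costs an exponentially small error.

Conjugation by a kick gives $e^{i\vartheta\varsigma\sigma_y}$ as well. The functions $\varsigma$ separate the chambers, and the real axis supplies the constant $\varsigma=1$. Their products therefore span all functions on the finite set of chambers. Consequently the elements $i\varsigma\sigma_x$ and $i\varsigma\sigma_y$ generate the Lie algebra of the connected group that has one factor $SU(2)$ per chamber. Every element of this group is then a finite product of their exponentials \cite{js}. The product does not depend on $\mu$, and the errors add.
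\end{proof}

\subsection{Theorem \ref{t2}: the optimal protocol}

\emph{Two elementary moves.} Represent $\ket\sigma\otimes\ket{\mu\xi}$, with $\sigma=\pm$, by the signed point $(\xi,\sigma)$. Divide the upper half plane into $L\ge4$ wedges $k\pi/L<\arg\xi<(k+1)\pi/L$.

A \emph{flip} reverses $\sigma$ on a prescribed finite union of rectangles or wedges. It is given by Lemma \ref{l2}, with $V=i\sigma_z$ there and $V=1$ elsewhere.

A \emph{shift by} $\zeta\in\mathbb C$ acts in all wedges at once. In wedge $k$ it is
\begin{equation}
(\xi,\sigma)\mapsto(\xi+\sigma\zeta e^{ik\pi/L},\sigma),
\end{equation}
and we require it only for points whose straight path stays inside the wedge. To implement it, put $\alpha_k=\arg\zeta+k\pi/L$. Flip wedge $k$ so that the sign at time $t$ is $\sigma\sgn\sin(\omega t-\alpha_k)$, and restore $\sigma$ at the end. The zeros of the different sines are $\pi/L\omega$ apart, so these flips do not overlap for large $\mu$. By Eq.~(\ref{disp}), each half period $\pi/\omega$ changes $\mu\xi$ by
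\[
\sigma(2g/\omega)e^{i\alpha_k}+O(\mu^{-1/4}),
\]
where the remainder accounts for the time spent on flips. A shift therefore takes the time
\begin{equation}\label{cost}
\pi|\zeta|\mu/2g+O(1).
\end{equation}
It misplaces $\xi$ by $O(\mu^{-1/4})$. It uses $O(\mu)$ flips, so the state stays within $O(\mu^{-\infty})$ of a product of $\ket\pm$ and a coherent state.

Consider any finite sequence of moves that does not depend on $\mu$. The initial points whose ideal trajectories meet one of the lines of Lemma \ref{l2} at a rectangle flip lie on finitely many lines. Take a compact set of other initial points whose trajectories stay inside their wedges. These trajectories keep a positive distance from all relevant lines. On that set the quantum evolution therefore follows the sequence of moves, with errors that vanish uniformly as $\mu\to\infty$.

\emph{Cells.} Fix $0<s'<s$, a radius $R_0$ and a large integer $K$. Put $\kappa=s'/K$ and $\gamma=\tan(\pi/L)$. In wedge $k$ write $\xi=\kappa e^{ik\pi/L}(u+i\gamma v)$, so that the wedge is $0<v<u$. All wedges are treated alike. Column $m\ge1$ consists of the cells
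\[
m+6<u<m+8,\qquad 2j<v<2j+2,
\]
with $1\le j\le\lceil m/2\rceil$. Each cell has two slots, $(j,+)$ and $(j,-)$. At step $\ell=0,\dots,K$ we use only the columns with $m\equiv\ell\pmod2$, which are disjoint.

Any permutation of the slots of a column can be performed. A flip on cell $j$ exchanges $(j,-)$ and $(j,+)$. To exchange $(j,+)$ and $(j+1,-)$, shift by $i\gamma\kappa$, flip the rectangle $2j+1<v<2j+3$ of that column, and shift by $-i\gamma\kappa$. All other slots return to their places, and $1<v<m+4<u$ throughout. These exchanges generate all permutations. By Eq.~(\ref{cost}), each costs a time $O(\gamma\kappa\mu)+O(1)$, which is small on the scale of $T$ when the wedges are narrow.

\emph{Transport.} Begin by rotating $\ket g$ to $\ket-$, using Lemma \ref{l2}. In each even column, call the contents of the $-$ slots \emph{particles} and those of the $+$ slots \emph{holes}. We maintain the following property: at step $\ell$, column $m$ holds $m$ items, of which
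\[
h=(m-\ell)_+/2
\]
are holes. It holds at $\ell=0$.

To advance one step, permute each column so that its items occupy the slots $(j,+)$ with $j\le\lceil m/2\rceil$ and $(j,-)$ with $j\le\lfloor m/2\rfloor$. Put the holes in the first $h$ of the $+$ slots. Assign the particles to the other $m-h$ slots uniformly at random, independently for each $m$ and $\ell$. Then shift by $\kappa$, which keeps all items inside the wedge. Column $m$ receives $\lfloor m/2\rfloor$ items from column $m-1$ and $\lceil m/2\rceil$ from column $m+1$. Every hole advances by one column, so the property is preserved.

Particles that start in $|\xi|<R_0$ stay in the columns $m\le R_0/\kappa+K$, and we execute the permutations only there. The number of exchanges is bounded independently of $L$. The total duration is thus at most
\[
\frac{\pi\mu}{2g}\left(s'+C_1\gamma\right)+O(1),
\]
with $C_1$ independent of $L$ and $\mu$. This is below $T$ if first $L$ and then $\mu$ is large.

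\emph{Motion of a particle.} Of the $m-h$ particles in column $m$, exactly $\lceil m/2\rceil-h$ move outward and $\lfloor m/2\rfloor$ move inward. The column $m_\ell$ of a given particle thus changes by $\pm1$, with conditional mean
\[
\frac{(m\bmod2)-h}{m-h}.
\]
The function $F(m,\ell)$ of Eq.~(\ref{F}) has a Lipschitz gradient, with $\partial_mF=4(m-h)$ and $\partial_\ell F=4h$. The terms in $h$ cancel, so each increment of $F(m_\ell,\ell)$ has conditional mean $O(1)$. Its size is $O(K)$. Subtracting the conditional means leaves a martingale of variance $O(K^3)$, and hence
\[
\mathbb E\left|F(m_K,K)-m_0^2\right|=O(K^{3/2}).
\]
Now $F$ is homogeneous of degree two, and $\partial F/\partial(r^2)\ge1$. Also $|\xi|^2=\kappa^2m^2+O(\kappa+\gamma^2)$ in column $m$. The final position $\xi'$ of an initial point $\xi$ therefore satisfies
\begin{equation}\label{track}
\mathbb E\,\Big||\xi'|^2-r_{s'}(|\xi|)^2\Big|=O(K^{-1/2}+L^{-2}),
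\end{equation}
with $r_s$ from Eq.~(\ref{map}) and constants that depend only on $s'$ and $R_0$.

At each $u$, the initial cells miss a range of $v$ of length at most $8$. They thus cover the half disk $|\xi|<R_0$ except for an area at most $8L\gamma\kappa R_0=O(1/K)$. Average Eq.~(\ref{track}) over the covered part with weight $e^{-|\xi|^2}$. Some realization of the permutations does at least as well as the mean. We fix it, and the protocol is then deterministic.

\emph{Final energy.} The thermal field is the mixture $\pi^{-1}\int d^2\xi\,e^{-|\xi|^2}\ket{\mu\xi}\bra{\mu\xi}$. By parity conservation, $\xi$ and $-\xi$ lead to the same final photon number, so the upper half plane suffices. For every $\xi$ and $\mu\ge1$, Eq.~(\ref{cone}) bounds the final second moment:
\[
\langle\hat n^2\rangle\le C_2\,\mu^4(1+|\xi|)^4,
\]
with $C_2$ independent of the protocol. On the compact sets where the moves are accurate, convergence of the states therefore implies $\langle\hat n\rangle/\mu^2\to|\xi'|^2$. The other initial points contribute at most a constant times their integral of $(1+|\xi|)^2e^{-|\xi|^2}$.

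Let $\mu\to\infty$, and exhaust the covered region, up to a null set, by such compact sets. Then let $L\to\infty$, $K\to\infty$, $R_0\to\infty$ and $s'\to s$, in this order. The infimum over protocols obeys
\[
\limsup_{\mu\to\infty}\ \inf\frac{\langle\hat n\rangle}{\mu^2}\le\int_0^\infty2Re^{-R^2}r_s(R)^2\,dR .
\]
Since $r_s(R)>r$ exactly when $R^2>F(r,s)$, the integral equals $1-w(s)$. With Eqs.~(\ref{lower}) and (\ref{En}), this proves Theorem \ref{t2}. \qed

\subsection{Proof of Theorem \ref{t3}}

\emph{Part (a).} The equation of motion gives
\[
\frac{d\langle H_0\rangle}{dt}=-g\,[\Omega(t)-\Omega_0]\,\langle(a+a^\dagger)\sigma_y\rangle,
\]
whose modulus is at most $2\epsilon g\sqrt{\langle\hat n\rangle}$. Whenever $\langle H_0\rangle$ is below its initial value $\omega\bar n-\Omega_0/2$, Eq.~(\ref{En}) implies $\sqrt{\langle\hat n\rangle}\le\sqrt{\bar n}+2g/\omega$. If $W<0$, we integrate from the last instant at which the energy had its initial value and obtain Eq.~(\ref{power}).

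\emph{Part (b).} We use the known fact that two sidebands simulate a Rabi model with different parameters \cite{pedernales}, and generate the sidebands by frequency modulation \cite{beaudoin}. Apply Theorem \ref{t2} to a reference model with $g=\omega=1$. It provides continuous piecewise linear phases $\tilde\Phi(\tau)$ on $0\le\tau\le\pi s\mu/2$ whose final photon number is $[1-w(s)+o(1)]\bar n$. Fix $\bar n$ and such a phase.

Choose $\Omega_*$ near $\Omega_0$ with $\Omega_*/\omega$ irrational, so that $\Delta_\pm=\omega\pm\Omega_*$ are rationally independent. With $\tau=\lambda t$, set $\Omega=\dot\Phi$, where
\begin{gather*}
\Phi=\Omega_*t+b\sin(\Delta_-t+\phi_-)+b\sin(\Delta_+t+\phi_+),\\
\phi_-=\tilde\Phi(\tau)-\tau,\qquad\phi_+=\pi-\tilde\Phi(\tau)-\tau .
\end{gather*}
Then $|\Omega-\Omega_0|\le|\Omega_*-\Omega_0|+2b\max(\omega,\Omega_*)+O(g)$. This is below $\epsilon$ for $\Omega_*$ close to $\Omega_0$ and small $g$.

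In the time $\tau$, the coefficients of $a\sigma_+$ and $a^\dagger\sigma_+$ are $c_{1,2}=e^{i\Phi\mp i\omega t}/[J_0(b)J_1(b)]$. Expand both tones using the absolutely convergent series $e^{ib\sin\theta}=\sum_kJ_k(b)e^{ik\theta}$. The only terms without a fast oscillation have indices $(1,0)$ in $c_1$ and $(0,-1)$ in $c_2$. They are
\[
e^{i\phi_-}=e^{i(\tilde\Phi-\tau)},\qquad-e^{-i\phi_+}=e^{i(\tilde\Phi+\tau)},
\]
which are the coefficients of the reference model. The integrals of all other terms vanish uniformly as $g\to0$, by the Riemann-Lebesgue lemma and dominated convergence. By (D2), the final photon number tends to that of the reference model. Equation (\ref{En}) and the limit $\bar n\to\infty$ complete the proof. \qed

\end{document}
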